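\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rema}[equation]{Remark}
\newtheorem{exam}[equation]{Example}
\def\Hom{\mathsf{Hom}}
\def\End{\mathsf{End}}
\def\Tor{\mathsf{Tor}}
\def\Coker{\mathsf{Coker}}
\def\add{\mathsf{add}\,}

\begin{document}

\title{Stable equivalences and the sign of the Cartan determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stable equivalences of Morita type are known to preserve the absolute value of the Cartan determinant. We show that such an equivalence multiplies the Cartan determinants of the endomorphism algebras of all generators by one and the same sign. This sign is the Cartan determinant of an explicit algebra of finite global dimension. Hence the invariance of the signed determinant is equivalent to a special case of the Cartan determinant conjecture. We prove that the sign is $+1$ in several situations, but not in general.
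\end{abstract}

\section{Introduction}

Let $k$ be any field. Algebras are associative and finite dimensional over $k$, and modules are finite dimensional left modules. The \emph{Cartan matrix} $C_A$ of an algebra $A$ lists in its $i$-th column the composition multiplicities of the projective cover of the $i$-th simple module. We write $n_A$ for the number of isomorphism classes of simple modules.

S. Eilenberg observed in \cite{E} that $\det C_A=\pm1$ if $A$ has finite global dimension. The \emph{Cartan determinant conjecture} predicts the value $+1$. It was proved by D. Zacharia in global dimension at most two \cite{Z}, by G. Wilson for positively graded algebras \cite{W}, and by W. Burgess and K. Fuller for quasi-hereditary algebras \cite{BF}. The representation-finite case was recently obtained by H. Enomoto over algebraically closed fields \cite{En}, and by L. Chen and Q. Guo for Artin algebras \cite{CG}. See \cite{LSZ} for geometric analogues.

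A second sign ambiguity occurs for algebras of arbitrary global dimension. C. Xi proved in \cite{X} that $|\det C_A|=|\det C_B|$ whenever $A$ and $B$ are stably equivalent of Morita type. This leaves the following question.

\begin{quote}
\emph{Does a stable equivalence of Morita type preserve the Cartan determinant itself?}
\end{quote}

We fall short of a complete answer. What we prove is an exact reduction of this question to a special case of the Cartan determinant conjecture, together with some positive cases.

In Section \ref{induction} we compare the endomorphism algebra $\Lambda_X$ of a generator $X$ with that of its image $FX$ under a stable equivalence of Morita type $F$. The idea of comparing these two algebras is due to Y. Liu and C. Xi \cite{LX}, who showed that they are again stably equivalent of Morita type. We give direct proofs of the properties needed for our computation.

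Section \ref{sign} contains the main result. We define an integer $\varepsilon(F)$ from the action of the equivalence on Grothendieck groups, and we prove that
$$\det C_{\Lambda_X}=\varepsilon(F)\,\det C_{\Lambda_{FX}}\qquad\text{for every generator }X.$$
In particular $\varepsilon(F)$ is meaningful even when $C_A$ and $C_B$ are singular.

In Section \ref{conjecture} we apply this to M. Auslander's generator. We obtain that $\varepsilon(F)=\pm1$ is the Cartan determinant of an algebra of finite global dimension. It follows that the question above has a positive answer if and only if the Cartan determinant conjecture holds for the algebras which are stably equivalent of Morita type to a quasi-hereditary algebra. Section \ref{cases} gives situations where $\varepsilon(F)=1$ unconditionally.

\section{Endomorphism algebras of generators}\label{induction}

We recall M. Brou\'e's definition \cite{B}.

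\begin{defi}
A \emph{stable equivalence of Morita type} from $A$ to $B$ consists of a $B$-$A$-bimodule $M$ and an $A$-$B$-bimodule $N$, both projective on each side, such that
$$N\otimes_BM\simeq A\oplus P\quad\text{and}\quad M\otimes_AN\simeq B\oplus Q$$
as bimodules, where $P$ and $Q$ are projective bimodules.
\end{defi}

We fix such data, and we set $F=M\otimes_A-$ and $G=N\otimes_B-$. These functors are exact and faithful, and they preserve projective modules. The functors $P\otimes_A-$ and $Q\otimes_B-$ are exact and take projective values. Hence $F$ and $G$ induce inverse equivalences of the stable categories modulo projectives.

In particular, if $Z$ is indecomposable and not projective, then $FZ$ is the direct sum of a projective module and one indecomposable non projective module, which we denote $Z'$. The assignment $Z\mapsto Z'$ is a bijection on isomorphism classes.

Let $X$ be a \emph{generator}, that is, an $A$-module such that $A\in\add X$. Then $FX$ is a generator too, since $B$ is a direct summand of $FGB$ and $GB\in\add X$. We set
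$$\Lambda_X=\End_A(X)^{\mathsf{op}},\qquad h_Z=\Hom_A(X,Z),$$
and we use the analogous notation for $FX$.

The indecomposable projective $\Lambda_X$-modules are the $h_Z$, for $Z$ an indecomposable summand of $X$. Let $S_Z$ be the top of $h_Z$. Viewing $\Lambda_X$-modules as contravariant functors on $\add X$, evaluation at $A$ is an exact functor $e$ to $A$-modules. It satisfies $e(h_Z)=Z$, while $e(S_Z)$ is the top of $Z$ if $Z$ is projective, and is zero otherwise.

\begin{lemm}\label{exact}
The functor
$$T(Z)=\Coker\big(\Hom_A(X,Z)\longrightarrow\Hom_B(FX,FZ)\big)$$
from $A$-modules to vector spaces is exact.
\end{lemm}

\begin{proof}
Let $Z_\bullet$ be a short exact sequence $0\to Z_2\to Z_1\to Z_0\to0$. Since $F$ is faithful, there is a short exact sequence of complexes
\begin{equation}\label{ses}
0\longrightarrow\Hom_A(X,Z_\bullet)\longrightarrow\Hom_B(FX,FZ_\bullet)\longrightarrow T(Z_\bullet)\longrightarrow0.
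\end{equation}
The first two complexes have homology only in degree $0$.

A morphism $X\to Z_0$ which factors through a projective module lifts to $Z_1$. Therefore the homology of the first complex is the cokernel of
$$\underline{\Hom}_A(X,Z_1)\longrightarrow\underline{\Hom}_A(X,Z_0).$$
The same description holds for the second complex. As $F$ is fully faithful on stable categories, the first map of (\ref{ses}) is a quasi-isomorphism. Thus $T(Z_\bullet)$ is exact.
\end{proof}

The functor $F$ gives an algebra map $\Lambda_X\to\Lambda_{FX}$. Let $F_!=\Lambda_{FX}\otimes_{\Lambda_X}-$ be the induction functor. Note that $F_!h_Z=h_{FZ}$ for $Z\in\add X$.

\begin{prop}[compare \cite{LX}]\label{properties}
With the above notation:
\begin{enumerate}
\item $F_!$ is exact and $eF_!\simeq Fe$.
\item $F_!S_Z\simeq S_{Z'}$ for each indecomposable non projective summand $Z$ of $X$.
\item If $\Lambda_X$ has finite global dimension, then so does $\Lambda_{FX}$.
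\end{enumerate}
\end{prop}

\begin{proof}
Let $U$ be a $\Lambda_X$-module. A projective resolution of $U$ has the form $h_{Z_\bullet}$, for a complex $Z_\bullet$ in $\add X$. Applying $e$ shows that $Z_\bullet$ is a resolution of $eU$.

Consider (\ref{ses}) for this complex. By Lemma \ref{exact}, the outer terms have no homology in positive degrees. The middle term computes $\Tor^{\Lambda_X}_*(\Lambda_{FX},U)$. Hence $F_!$ is exact, and there is an exact sequence
\begin{equation}\label{unit}
0\longrightarrow U\longrightarrow F_!U\longrightarrow T(eU)\longrightarrow0
\end{equation}
whose first map is $\Lambda_X$-linear. Moreover $eF_!U=\Coker(FZ_1\to FZ_0)=F(eU)$. This proves 1.

Let $U=S_Z$ with $Z$ not projective. Then $eU=0$, so by (\ref{unit}) the restriction of $F_!U$ to $\Lambda_X$ is simple. Thus $F_!U$ is a simple quotient of $h_{FZ}$, and it is annihilated by $e$. The only such quotient is $S_{Z'}$. This proves 2.

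Finally, let $Z$ be any $A$-module. Comparing (\ref{unit}) for $U=h_Z$ with the sequence defining $T(Z)$ shows that the natural map $F_!h_Z\to h_{FZ}$ is an isomorphism. Suppose that $\Lambda_X$ has global dimension $d$, and let $L$ be a $B$-module. Then $h_L$ is a direct summand of $h_{FGL}\simeq F_!h_{GL}$, so its projective dimension is at most $d$. The kernel of a map between projective $\Lambda_{FX}$-modules is of the form $h_L$. Therefore $\Lambda_{FX}$ has global dimension at most $d+2$.
\end{proof}

\section{The sign of a stable equivalence}\label{sign}

Let $K(A)$ and $G_0(A)$ be the Grothendieck groups of projective modules and of all modules respectively. We use as bases the indecomposable projective modules and their tops, in the same order. Then $C_A$ is the matrix of the natural map $K(A)\to G_0(A)$. Consider the following integer matrices:
\begin{itemize}
\item $f:K(A)\to K(B)$ and $g:G_0(A)\to G_0(B)$, induced by $F$,
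\item $u:G_0(B)\to G_0(A)$, induced by $G$,
\item $v:G_0(B)\to K(B)$, induced by $Q\otimes_B-$.
\end{itemize}
The decomposition $FGL\simeq L\oplus(Q\otimes_BL)$ gives
\begin{equation}\label{section}
gu-C_Bv=I.
\end{equation}

\begin{defi}
The \emph{sign} of the stable equivalence is the integer
$$\varepsilon(F)=(-1)^{n_B}\det\begin{pmatrix}C_A&u\\ f&v\end{pmatrix}.$$
\end{defi}

This matrix is square of size $n_A+n_B$, and we do not assume that $n_A=n_B$. Theorem \ref{realization} will justify the name.

\begin{theo}\label{main}
For every generator $X$ we have
$$\det C_{\Lambda_X}=\varepsilon(F)\,\det C_{\Lambda_{FX}}.$$
In particular $\det C_A=\varepsilon(F)\det C_B$.
\end{theo}

\begin{proof}
Let $Z_1,\dots,Z_m$ be the indecomposable non projective summands of $X$, up to isomorphism. Those of $FX$ are $Z_1',\dots,Z_m'$. On each side we list first the indecomposable projective modules, and then these $m$ modules.

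The functor $e$ induces the projection of $G_0(\Lambda_X)$ onto its first $n_A$ coordinates, and similarly for $FX$. Hence
$$C_{\Lambda_X}=\begin{pmatrix}C_A&*\\ *&*\end{pmatrix},\qquad
C_{\Lambda_{FX}}=\begin{pmatrix}C_B&*\\ c&*\end{pmatrix}$$
for some matrix $c$. By Proposition \ref{properties}, the maps induced by $F_!$ on $K$ and on $G_0$ have the respective forms
$$f_X=\begin{pmatrix}f&a\\0&I_m\end{pmatrix},\qquad
g_X=\begin{pmatrix}g&0\\ b&I_m\end{pmatrix},$$
and they satisfy $g_XC_{\Lambda_X}=C_{\Lambda_{FX}}f_X$. We set
$$u_X=\begin{pmatrix}u&0\\ cv-bu&I_m\end{pmatrix},\qquad
v_X=\begin{pmatrix}v&0\\0&0\end{pmatrix}.$$
From (\ref{section}) we obtain $g_Xu_X-C_{\Lambda_{FX}}v_X=I$. Therefore
\begin{equation}\label{product}
\begin{pmatrix}I&0\\ g_X&-C_{\Lambda_{FX}}\end{pmatrix}
\begin{pmatrix}C_{\Lambda_X}&u_X\\ f_X&v_X\end{pmatrix}
=\begin{pmatrix}C_{\Lambda_X}&u_X\\0&I\end{pmatrix}.
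\end{equation}

The first factor has determinant $(-1)^{n_B+m}\det C_{\Lambda_{FX}}$. The second factor is
$$\begin{pmatrix}
C_A&*&u&0\\
*&*&cv-bu&I_m\\
f&a&v&0\\
0&I_m&0&0
\end{pmatrix}.$$
Exchanging its second and fourth block rows multiplies the determinant by $(-1)^m$. After this exchange, the second block row and the fourth block column each contain only a diagonal identity block. Expanding along them, we find that the second factor has determinant
$$(-1)^m\det\begin{pmatrix}C_A&u\\ f&v\end{pmatrix}=(-1)^{n_B+m}\varepsilon(F).$$

Taking determinants in (\ref{product}) gives the formula. The last statement is the case $X=A$, for which $FX$ is a projective generator.
\end{proof}

\section{Relation with the Cartan determinant conjecture}\label{conjecture}

Let $r$ be the Jacobson radical of $A$ and let $\ell$ be its Loewy length. \emph{Auslander's generator} is
$$X_A=\bigoplus_{i=1}^{\ell}A/r^i.$$
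We use three known facts.
\begin{itemize}
\item The algebra $\Lambda_{X_A}$ has finite global dimension \cite{A} and is quasi-hereditary \cite{DR}.
\item A quasi-hereditary algebra has Cartan determinant $1$, see \cite{BF}.
\item For every generator $X$, the algebras $\Lambda_X$ and $\Lambda_{FX}$ are stably equivalent of Morita type \cite{LX}.
\end{itemize}

\begin{theo}\label{realization}
The algebra
$$\Gamma_F=\End_B\Big(\bigoplus_{i=1}^{\ell}M/Mr^i\Big)^{\mathsf{op}}$$
has finite global dimension, and $\varepsilon(F)=\det C_{\Gamma_F}\in\{1,-1\}$. Consequently
$$\det C_B=\det C_{\Gamma_F}\cdot\det C_A.$$
\end{theo}

\begin{proof}
We have $\Gamma_F=\Lambda_{FX_A}$, which has finite global dimension by Proposition \ref{properties}. Theorem \ref{main} gives
$$1=\det C_{\Lambda_{X_A}}=\varepsilon(F)\det C_{\Gamma_F}.$$
Both factors are integers, so they are equal and belong to $\{1,-1\}$. The last formula is the case $X=A$ of Theorem \ref{main}.
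\end{proof}

\begin{coro}
The sign depends only on the bimodule $M$, and it is multiplicative under composition of stable equivalences of Morita type.
\end{coro}

\begin{proof}
The algebra $\Gamma_F$ depends only on $M$. For a composition $F'F$, apply Theorem \ref{main} to $F'F$ and $X_A$, to $F$ and $X_A$, and to $F'$ and $FX_A$. All the determinants involved are non zero.
\end{proof}

\begin{theo}\label{equivalence}
For a given field $k$, the following statements are equivalent.
\begin{enumerate}
\item Stable equivalences of Morita type preserve the Cartan determinant.
\item Every algebra which is stably equivalent of Morita type to a quasi-hereditary algebra has Cartan determinant $1$.
\item Every stable equivalence of Morita type has sign $1$.
\end{enumerate}
They all hold if the Cartan determinant conjecture holds over $k$.
\end{theo}

\begin{proof}
The first statement implies the second one by \cite{BF}. The algebra $\Gamma_F$ is stably equivalent of Morita type to the quasi-hereditary algebra $\Lambda_{X_A}$, so the second statement implies the third one by Theorem \ref{realization}. The third one implies the first one by Theorem \ref{main}.

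Finally, $\Gamma_F$ has finite global dimension, so the Cartan determinant conjecture gives $\varepsilon(F)=1$.
\end{proof}

\begin{rema}
The sign is computed from five integer matrices. A single stable equivalence of sign $-1$ would yield the explicit counterexample $\Gamma_F$ to the Cartan determinant conjecture. This remains true when $\det C_A=\det C_B=0$, where comparing the two determinants gives no information.
\end{rema}

\section{Stable equivalences of sign one}\label{cases}

\subsection{One generator suffices}

\begin{prop}
Suppose that $\det C_{\Lambda_X}$ and $\det C_{\Lambda_{FX}}$ are non zero and of the same sign for one generator $X$. Then $\varepsilon(F)=1$, so these determinants are equal for every generator. This happens in the following cases:
\begin{enumerate}
\item $A$ is representation-finite,
\item $A=B$ and $\det C_A\neq0$,
\item $A$ and $B$ are blocks of finite group algebras over a splitting field.
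\end{enumerate}
\end{prop}

\begin{proof}
The first assertion follows from Theorems \ref{main} and \ref{realization}.

In case 1, let $X$ be the direct sum of the indecomposable $A$-modules. Every $B$-module $L$ is a summand of $FGL$, so it belongs to $\add FX$. Both endomorphism algebras therefore have global dimension at most two, and their Cartan determinants are $1$ by \cite{Z}.

In cases 2 and 3 take $X=A$. Recall that the Cartan matrix of a block over a splitting field is positive definite.
\end{proof}

In each of these cases $\Gamma_F$ satisfies the Cartan determinant conjecture.

\subsection{Graded equivalences}

We call an algebra \emph{positively graded} if it is graded by the non negative integers and its degree zero part is semisimple. The last step of the next proof is Wilson's argument \cite{W}.

\begin{prop}
If $A$ and $B$ are positively graded and $M$ admits a compatible $\mathbb Z$-grading, then $\varepsilon(F)=1$.
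\end{prop}

\begin{proof}
Take $X=X_A$. The modules $X$ and $FX$ are graded, hence so are $\Lambda_X$, $\Lambda_{FX}$ and $F_!$. Over a graded algebra, simple modules and indecomposable summands of graded modules are gradable, uniquely up to shift \cite{GG}. Thus the graded Grothendieck groups are free $\mathbb Z[q,q^{-1}]$-modules on the bases used before. We put the simple $A$-modules and $B$-modules in degree zero, and we grade each $Z_i'$ as a summand of $FZ_i$.

The matrices $C_{\Lambda_X}$, $C_{\Lambda_{FX}}$, $f_X$ and $g_X$ now have entries in $\mathbb Z[q,q^{-1}]$. They have the same block forms as in the proof of Theorem \ref{main}, and they satisfy the same commutation relation. The first two are invertible, since the simple modules have finite graded projective resolutions.

The upper right block of that relation shows that the columns of the upper right block of $C_{\Lambda_{FX}}$ lie in the sum of the images of $g$ and $C_B$. As $C_{\Lambda_{FX}}$ is surjective, so is $(g,-C_B)$. Hence (\ref{section}) has a solution $u,v$ over $\mathbb Z[q,q^{-1}]$.

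The proof of Theorem \ref{main} uses no other property of $u$ and $v$. It provides $\varepsilon(q)\in\mathbb Z[q,q^{-1}]$ such that
$$\det C_{\Lambda_X}(q)=\varepsilon(q)\det C_{\Lambda_{FX}}(q),\qquad
\det C_A(q)=\varepsilon(q)\det C_B(q).$$
The first equality shows that $\varepsilon(q)=\pm q^j$ for some $j$, and that $\varepsilon(1)=\varepsilon(F)$. Both determinants in the second equality belong to $1+q\mathbb Z[q]$. Therefore $\varepsilon(q)=1$.
\end{proof}

\begin{exam}
The hypothesis of Morita type cannot simply be dropped. The algebra $k[x]/(x^2)$ and the path algebra of $\bullet\to\bullet$ both have stable category equivalent to the category of finite dimensional vector spaces. Their Cartan determinants are $2$ and $1$.
\end{exam}

\end{document}
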